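\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\title{One-dimensional long-range diffusion-limited aggregation:\\ a short proof of the growth exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\capa}{Cap}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Amir, Angel, Benjamini and Kozma on the diameter of diffusion-limited aggregation driven by a heavy-tailed random walk on $\Z$. All regimes are covered, including the transient ones. For these a single induction on scales replaces both earlier upper bounds. It gives the exponent $\max(2,1/\alpha)$ for every $0<\alpha<1$, as those authors conjectured.
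\end{abstract}

\section{Introduction}

Occupy the origin, and release a random walker very far away. When the walker is about to step onto an occupied site, stop it and declare its current site occupied. Then release another. The set built in this way is the diffusion-limited aggregate (DLA) of Witten and Sander \cite{WS}. For simple random walk on $\Z^d$, $d\ge2$, its growth exponent is unknown. Kesten \cite{K} gave an upper bound, and \cite{DJ} contains recent results and a survey.

Amir, Angel, Benjamini and Kozma \cite{AABK} introduced a version on $\Z$ in which the walk has long jumps, and found that its growth exponent undergoes several phase transitions as the tail of the jumps varies. The recurrent cases of their main theorem are proved in \cite{AABK}, and the transient cases in a sequel by Amir, Angel and Kozma \cite{AAK}. The infinite aggregate is studied in \cite{A}. We prove the whole theorem, in the following sharper form.

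\begin{mainthm}\label{T:all}
Let $R$ be a symmetric random walk on $\Z$ with $\P(|R_1-R_0|=k)\sim ck^{-1-\alpha}$, and write $D_n$ for the diameter of its aggregate with $n$ particles. The following hold almost surely.
\begin{itemize}
\item For $\alpha>3$, $\;n-1\le D_n\le Cn+o(n)$, with $C$ determined by the walk.
\item For $2<\alpha\le3$, $\;D_n=n^{2/(\alpha-1)+o(1)}$.
\item For $1<\alpha<2$, $\;D_n=n^{2+o(1)}$.
\item For $0<\alpha<1$, $\;D_n=n^{\max(2,1/\alpha)+o(1)}$.
\end{itemize}
\end{mainthm}

Theorem~1 of \cite{AABK} consists of the first three clauses, the last clause for $\alpha<\frac13$, and the bounds
\[
n^{\max(2,1/\alpha)+o(1)}\le D_n\le n^{2/(\alpha(2-\alpha))+o(1)}\qquad\text{for }\tfrac13<\alpha<1.
\]
Since $\max(2,1/\alpha)\le 2/(\alpha(2-\alpha))$, all of it is contained in Theorem~\ref{T:all}. The last clause in full is conjectured in \cite{AABK,AAK}, and we know of no earlier proof. The refinements in those papers concerning logarithmic corrections and less regular walks are not pursued here.

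The main simplification is in the transient case. There one has to show that the aggregate has large capacity. In \cite{AAK} this is done by two separate arguments. The one for $\alpha<\frac13$ couples distant parts of the aggregate with copies of the whole and runs a recursion on quantiles of the capacity. It requires that the parts do not interact. We instead call an interval \emph{screened} if a walk started in it has a fair chance of hitting the aggregate, and bound the time needed to screen an interval, uniformly over starting sets that meet it. Interaction is then harmless: other particles can obstruct growth in an interval only by screening it, which is what we want.

The exponent comes from the following heuristic, which Section~\ref{S:trans} makes precise. In the natural continuous time, a screened interval of length $r$ collects particles at rate about $r^{1-\alpha}$. Each particle produces offspring at distance of order $r$ at rate about $r^{-\alpha}$. So by time $t$ about $t^2r^{1-2\alpha}$ particles have been sent to the neighbouring intervals, and passing to the next scale takes time $r^{\alpha-1/2}$. These times are summable over geometric scales exactly when $\alpha<\frac12$. This is the phase transition at $\frac12$.

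In the recurrent case one classical identity, \eqref{eq:h} below, supplies every estimate of the gluing measure that we need. It replaces the separate analyses in \cite{AABK} of the half-line Green function and of stable domains of attraction. For $2<\alpha\le3$ a Lyapunov function replaces the bookkeeping of waiting times between large jumps.

Several ideas are borrowed. From \cite{AABK} we take the lower bound by a single long jump, the domination argument for $\alpha>3$, the one-step estimate for $1<\alpha<2$, and the statement of Lemma~\ref{L:few}. From \cite{AAK} we take the reduction of the transient case to capacity, the two upper bounds on capacity, and the picture of distant particles seeding new clusters. The passage to continuous time is a standard device, as is the squaring of an error probability in an induction on scales, and we claim no novelty for either. Lemma~\ref{L:green} is also known; in \cite{AAK} its transient half is deduced from the heat kernel bounds of Bass and Levin \cite{BL}. We give a direct proof, so that only textbook facts are quoted.

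\paragraph{Roadmap}
Section~\ref{S:prelim} defines the process and estimates the gluing measure. Section~\ref{S:lower} proves all the lower bounds together. The upper bounds are proved in Section~\ref{S:finite} for $\alpha>2$, in Section~\ref{S:infinite} for $1<\alpha<2$, and in Section~\ref{S:trans} for $\alpha<1$. These four sections are independent of one another.

\section{Preliminaries}\label{S:prelim}

\subsection{Notations}

Let $\xi$ be a step of the walk, $p(x)=\P(\xi=x)$ and $p_n(x)=\P_0(R_n=x)$. Constants $c,C>0$, and those implicit in $\lesssim$, $\gtrsim$ and $\approx$ (both inequalities), depend on the walk and on the exponent $s$ when one is present. Of the tail assumption we use only that $p(x)\approx|x|^{-1-\alpha}$ for large $|x|$. Throughout, $\alpha\notin\{1,2\}$ and
\[
\gamma=\min(\alpha,2)-1 .
\]
For a finite nonempty $A\subset\Z$ let $T_A=\min\{n\ge0:R_n\in A\}$; note that time $0$ counts. Let $g_A(x,y)=\sum_{n\ge0}\P_x(R_n=y,\,T_A>n)$, which is symmetric in $x$ and $y$, and write $g_b$ for $g_{\{b\}}$.

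The aggregates are $A_1=\{0\}\subset A_2\subset\cdots$, with $|A_n|=n$ and natural filtration $\F_n$. We put $D_n=\max A_n-\min A_n$ and $\Delta D_n=D_{n+1}-D_n$. Upper bounds on $D_n$ will mostly come from the following observation.

\begin{lemma}\label{L:moment}
Let $0<s\le1$. If $\sum_{n<N}\E(\Delta D_n)^s\le N^{b+o(1)}$, then a.s.\ $D_N\le N^{b/s+o(1)}$.
\end{lemma}

\begin{proof}
Since $D_N^s\le\sum_{n<N}(\Delta D_n)^s$, Markov's inequality gives $\P(D_N^s>N^{b+\eps})\le N^{-\eps+o(1)}$. Apply Borel--Cantelli along powers of $2$ and use the monotonicity of $D_N$.
\end{proof}

\subsection{Potential kernel and Green function}

Let $\phi(\theta)=\E\cos(\xi\theta)$. Then
\begin{equation}\label{eq:phi}
1-\phi(\theta)\approx|\theta|^{1+\gamma}\qquad(|\theta|\le\pi).
\end{equation}
For small $\theta$ this follows from $1-\phi(\theta)=\sum_kp(k)(1-\cos k\theta)$: bound $1-\cos k\theta$ above by $\min(2,k^2\theta^2)$, and below by $ck^2\theta^2$ when $|k\theta|\le1$. Away from $0$ we have $|\phi|<1$, because $p$ charges two consecutive integers.

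If $\alpha>1$ the walk has mean zero and is recurrent. Its potential kernel is
\[
V(x)=\sum_{n\ge0}\big(p_n(0)-p_n(x)\big)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos x\theta}{1-\phi(\theta)}\,d\theta .
\]
We quote the standard identity, valid for every irreducible symmetric recurrent walk on $\Z$ (see \cite[Chapter VII]{S}, or its restatement in \cite[Theorem B]{U}),
\begin{equation}\label{eq:gb}
g_b(x,y)=V(x-b)+V(y-b)-V(y-x).
\end{equation}
If $\alpha<1$ we work instead with the Green function $G(x)=\sum_{n\ge0}p_n(x)$.

\begin{lemma}\label{L:green}
If $\alpha>1$ then $V(x)\approx|x|^\gamma$. If $\alpha<1$ then $G(x)\approx(1+|x|)^{\gamma}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $x\ge0$. If $\alpha>1$ then $0<\gamma\le1$, and \eqref{eq:phi} gives $V(x)\approx x^\gamma\int_0^{\pi x}(1-\cos t)t^{-1-\gamma}dt\approx x^\gamma$.

Let $\alpha<1$. We have $|\phi(\theta)|\le e^{-c|\theta|^\alpha}$, so $p_n(x)\lesssim n^{-1/\alpha}$ by Fourier inversion. In particular $G$ is finite, and it is positive since $p_2>0$. Now take $x\ge1$ and note that $\E\min(|\xi|,x)\lesssim x^{1-\alpha}$.

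For the lower bound let $x$ be large and $n\le cx^\alpha$. By Markov's inequality for the truncated steps, any given $n-1$ steps have total length less than $x/2$ with probability at least $\frac12$. The remaining step then makes the sum equal to $x$ with probability at least $cx^{-1-\alpha}$. That step is the only one longer than $x/2$, so its $n$ possible positions give disjoint events. Hence $p_n(x)\gtrsim nx^{-1-\alpha}$, and summing over $n\le cx^\alpha$ gives $G(x)\gtrsim x^{\alpha-1}$.

For the upper bound we show by induction on $n\ge0$ that $p_n(x)\le Bnx^{-1-\alpha}$ for all $x\ge1$, with $B$ a large constant. If $n$ steps $\xi_i$ sum to $x$, then $\sum_i\min(|\xi_i|,x)\ge x$. By exchangeability,
\[
x\,p_n(x)\le n\sum_y\min(|y|,x)\,p(y)\,p_{n-1}(x-y).
\]
Use $p(y)\lesssim x^{-1-\alpha}$ for $|y|>x/2$, and the induction hypothesis for $|y|\le x/2$. This yields
\[
p_n(x)\le C_1nx^{-1-\alpha}\big(1+Bnx^{-\alpha}\big),
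\]
with $C_1$ independent of $B$. If $nx^{-\alpha}\le1/(2C_1)$, this closes the induction provided $B\ge2C_1$. Otherwise $p_n(x)\lesssim n^{-1/\alpha}\lesssim nx^{-1-\alpha}$, which closes it for large $B$. Finally,
\[
G(x)\lesssim\sum_{n\le x^\alpha}nx^{-1-\alpha}+\sum_{n>x^\alpha}n^{-1/\alpha}\lesssim x^{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{Gluing measures}

Given $A_n=A$, a pair $x\notin A$, $a\in A$ is drawn from the gluing measure $\mu(x,a)$, and $A_{n+1}=A\cup\{x\}$. We say that $x$ is glued at $a$. Note that $\Delta D_n\le|x-a|$. The definitions of $\mu$ are those of \cite{AABK,AAK}. For $\alpha>1$,
\begin{equation}\label{eq:murec}
\mu(x,a)=\lim_{y\to\infty}\tfrac12(\P_y+\P_{-y})\big(R_{T_A-1}=x,\ R_{T_A}=a\big).
\end{equation}
For $\alpha<1$, let $E_A(x)=\P_x(R_n\notin A\text{ for all }n\ge1)$ and $\capa(A)=\sum_{a\in A}E_A(a)$. Then
\begin{equation}\label{eq:mutrans}
\mu(x,a)=\frac{p(x-a)E_A(x)}{\capa(A)}.
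\end{equation}
This is a probability measure because $\sum_{x\notin A}p(x-a)E_A(x)=E_A(a)$. In the transient case we also use the hitting probability $u_A$, which equals $1$ on $A$ and $1-E_A$ off $A$. Decomposing at the last visit to $A$ gives
\begin{equation}\label{eq:u}
u_A(x):=\P_x(T_A<\infty)=\sum_{a\in A}G(x-a)E_A(a).
\end{equation}

\begin{lemma}\label{L:glue}
The limit \eqref{eq:murec} exists and is a probability measure. In both cases $\mu$ has the form $\mu(x,a)=p(x-a)h_A(x)$, and the following hold.
\begin{enumerate}
\item[(i)] If $\alpha>1$, then $h_A(x)\le V(x-a)$ for every $a\in A$.
\item[(ii)] There is a constant $\lambda\ge2$ such that if $m\ge1$, $0\in A\subset[-m,m]$ and $|x|\ge\lambda m$, then $h_A(x)\gtrsim m^\gamma$. When $\alpha<1$, also $h_A(x)\ge1/(2|A|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha>1$. For $y\notin A$ we have $\P_y(R_{T_A-1}=x,R_{T_A}=a)=p(x-a)g_A(x,y)$. For any $b\in A$ the strong Markov property gives
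\[
g_A(x,y)=g_b(x,y)-\E_x\,g_b(R_{T_A},y).
\]
By the Riemann--Lebesgue lemma, for each fixed $z$,
\[
\frac{V(y+z)+V(y-z)}2-V(y)=\frac1{2\pi}\int_{-\pi}^{\pi}\cos(y\theta)\,\frac{1-\cos z\theta}{1-\phi(\theta)}\,d\theta\xrightarrow[y\to\infty]{}0 .
\]
So by \eqref{eq:gb} the average of $g_b(x,y)$ and $g_b(x,-y)$ tends to $V(x-b)$. Hence the limit \eqref{eq:murec} exists, with
\begin{equation}\label{eq:h}
h_A(x)=V(x-b)-\E_xV(R_{T_A}-b)\qquad\text{for every }b\in A.
\end{equation}
The total mass is $1$ by dominated convergence, since $g_A(x,y)\le g_a(x,x)=2V(x-a)$ and $\E V(\xi)<\infty$. Taking $b=a$ in \eqref{eq:h} gives (i). Taking $b=0$ gives $h_A(x)\ge c(\lambda m)^\gamma-Cm^\gamma$, which is (ii) for large $\lambda$.

Let $\alpha<1$, so that $h_A=(1-u_A)/\capa(A)$. Since $u_A(0)=1$, \eqref{eq:u} and Lemma~\ref{L:green} give $\capa(A)\lesssim m^{-\gamma}$. They then give $u_A(x)\lesssim(\lambda-1)^\gamma$, so $u_A(x)\le\frac12$ for large $\lambda$. Thus $h_A(x)\ge1/(2\capa(A))$. As $\capa(A)\le\min(Cm^{-\gamma},|A|)$, both bounds in (ii) follow.
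\end{proof}

\section{The lower bound}\label{S:lower}

The bound $D_n\ge n-1$ is trivial. The other lower bounds in Theorem~\ref{T:all} are contained in the next statement, since $\alpha-\gamma$ equals $\alpha-1$ for $\alpha>2$ and equals $1$ for $\alpha<2$.

\begin{thm}\label{T:lower}
Almost surely $D_n\ge n^{2/(\alpha-\gamma)+o(1)}$. If $\alpha<1$, then also $D_n\ge n^{1/\alpha+o(1)}$.
\end{thm}

\begin{proof}
Let $m\ge1$ and suppose $D_n\le m$, so that $0\in A_n\subset[-m,m]$. If $x$ is glued at $a$ with $|x-a|\ge(\lambda+1)m$, then $|x|\ge\lambda m$ and $D_{n+1}>m$. There are $n$ choices of $a$, so Lemma~\ref{L:glue}(ii) gives
\[
\P(D_{n+1}>m\mid\F_n)\gtrsim n\,m^\gamma\,\P\big(|\xi|\ge(\lambda+1)m\big)\gtrsim n\,m^{\gamma-\alpha}.
\]
Therefore $\P(D_N\le m)\le\exp(-cN^2m^{\gamma-\alpha})$ for $N\ge2$. If $\alpha<1$, the bound $h_{A_n}\ge1/(2n)$ gives in the same way $\P(D_N\le m)\le\exp(-cNm^{-\alpha})$. Take $m=N^{2/(\alpha-\gamma)-\eps}$ and $m=N^{1/\alpha-\eps}$ respectively, and apply Borel--Cantelli.
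\end{proof}

\section{Walks with finite variance}\label{S:finite}

\begin{thm}\label{T:finite}
If $\alpha>3$, then a.s.\ $D_n\le Cn+o(n)$. If $2<\alpha\le3$, then a.s.\ $D_n\le n^{2/(\alpha-1)+o(1)}$.
\end{thm}

The process is invariant in law under reflection, so we follow only its right end. Let $M_n=\max A_n$, and for an integer $m\ge1$ let $q_n(m)=\P(\Delta M_n\ge m\mid\F_n)$. By Lemmas~\ref{L:green} and \ref{L:glue}(i),
\begin{equation}\label{eq:q}
q_n(m)\le\sum_{a\in A_n}\ \sum_{k\ge m+M_n-a}p(k)V(k)\lesssim\sum_{a\in A_n}(m+M_n-a)^{1-\alpha}.
\end{equation}
A long jump moves the right end away from all existing particles, which makes the next long jump less likely. The following lemma measures this effect.

\begin{lemma}\label{L:few}
If $\alpha>2$, then $\sum_{n<N}\E q_n(m)\lesssim Nm^{(1-\alpha)/2}$.
\end{lemma}

\begin{proof}
Put $Z_n=\sum_{a\in A_n}(m+M_n-a)^{2-\alpha}$. A new particle adds a term of size at most $m^{2-\alpha}$, and the old terms never increase. For $v\ge m$ we have $v^{2-\alpha}-(v+m)^{2-\alpha}\gtrsim mv^{1-\alpha}$. So on the event $\{\Delta M_n\ge m\}$ the old terms decrease in total by at least $cm\,q_n(m)$, by \eqref{eq:q}. This event has conditional probability $q_n(m)$, and hence
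\[
\E(Z_{n+1}-Z_n\mid\F_n)\le m^{2-\alpha}-cm\,q_n(m)^2 .
\]
Since $Z_1=m^{2-\alpha}$ and $Z_N\ge0$, summing gives $\sum_{n<N}\E[q_n(m)^2]\lesssim Nm^{1-\alpha}$. Now apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Let $\alpha>3$. The numbers $M_n-a$ are distinct nonnegative integers, so \eqref{eq:q} gives $q_n(m)\le Cm^{2-\alpha}$, which is summable in $m$. The increments $\Delta M_n$ are therefore stochastically dominated by an i.i.d.\ sequence with finite mean, and the strong law of large numbers gives $M_n\le Cn+o(n)$. The same holds for $-\min A_n$.

Let $2<\alpha\le3$ and $0<s<(\alpha-1)/2$, so that $s<1$. Using $k^s\le\sum_{m=1}^km^{s-1}$ and Lemma~\ref{L:few},
\[
\sum_{n<N}\E(\Delta D_n)^s=2\sum_{n<N}\E(\Delta M_n)^s\le2\sum_{m\ge1}m^{s-1}\sum_{n<N}\E q_n(m)\lesssim N.
\]
Apply Lemma~\ref{L:moment} and let $s\uparrow(\alpha-1)/2$.
\end{proof}

\section{Recurrent walks with infinite variance}\label{S:infinite}

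\begin{thm}\label{T:infinite}
If $1<\alpha<2$, then a.s.\ $D_n\le n^{2+o(1)}$.
\end{thm}

\begin{proof}
For $0<s<1$, Lemmas~\ref{L:green} and \ref{L:glue}(i) give
\[
\E(\Delta D_n)^s\le n\sum_k|k|^sp(k)V(k)\lesssim n\,\E|\xi|^{s+\alpha-1}\lesssim n .
\]
Apply Lemma~\ref{L:moment} with $b=2$ and let $s\uparrow1$.
\end{proof}

\section{Transient walks}\label{S:trans}

\begin{thm}\label{T:trans}
If $0<\alpha<1$, then a.s.\ $D_n\le n^{\max(2,1/\alpha)+o(1)}$.
\end{thm}

We run the process in continuous time, from an arbitrary finite nonempty starting set. When the current set is $A$, a site $x$ is glued at $a\in A$ at rate
\[
p(x-a)\big(1-u_A(x)\big).
\]
The total rate of gluing at $a$ is $E_A(a)$. The overall rate is thus $\capa(A)\le|A|$, so there is no explosion. By \eqref{eq:mutrans}, the jump chain started from $\{0\}$ is $(A_n)$.

We will use the following consequence of optional stopping for counting processes. If events of some kind occur at rate at least $\rho$ until a stopping time, and at most $k$ of them can occur by that time, then the stopping time has mean at most $k/\rho$.

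\subsection{Screening}

For an interval $J\subset\Z$ with $|J|$ sites, let $\bar u_A(J)$ be the average of $u_A$ over $J$. Let $3J$ and $5J$ be the concentric intervals with $3|J|$ and $5|J|$ sites. The first lemma says that if $u_A$ is much larger on a subinterval than on the whole of $J$, then particles are being glued quickly near $J$.

\begin{lemma}\label{L:local}
There is a constant $K\ge8$ such that for all finite $A$ and all intervals $I\subset J$,
\begin{align}
\bar u_A(I)&\le K|I|^{\alpha-1}\capa(A),\label{eq:cap}\\
\bar u_A(I)&\le\frac K2\Big(\bar u_A(J)+|I|^{\alpha-1}\sum_{a\in A\cap3J}E_A(a)\Big).\label{eq:local}
\end{align}
\end{lemma}

\begin{proof}
Average \eqref{eq:u} over $I$ and use Lemma~\ref{L:green}. For every $a$, the average of $G(\cdot-a)$ over $I$ is at most $C|I|^{\alpha-1}$, which gives \eqref{eq:cap}. If $a\notin3J$, the distances from $a$ to any two points of $J$ differ by at most a factor $2$. The average of $G(\cdot-a)$ over $I$ is then at most $C$ times its average over $J$. Using the first bound for $a\in3J$ and the second for $a\notin 3J$ gives \eqref{eq:local}.
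\end{proof}

Fix a large integer $L$. The constants $K$, $c$ and $C$ do not depend on it. For $j\ge1$ and a number $B=B(L)$ to be chosen, put
\[
\sigma=\max(\alpha-\tfrac12,0),\qquad \theta_j=\frac{1}{LK^{j}},\qquad t_j=BK^jL^{j\sigma},\qquad\delta=\frac1{2L+2}.
\]
An interval $I$ with $L^j$ sites is \emph{screened} if $\bar u_A(I)\ge\theta_j$. Since $u_A$ increases with $A$, a screened interval stays screened.

\begin{lemma}\label{L:screen}
For every large enough $L$ there is a $B$ with the following property. If $j\ge1$, an interval has $L^j$ sites, and the starting set meets it, then it is screened at time $t_j$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$ the interval is screened from the start, because $u_A=1$ on $A$. Assume the claim for $j$. Applying it twice, with the Markov property, shows that the failure probability at time $2t_j$ is at most $\delta^2$.

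Let $r=L^j$ and let $J$ be an interval with $Lr$ sites that meets the starting set. Cut $J$ into $L$ \emph{blocks} of $r$ sites. We follow the process through four consecutive periods of length $2t_j$; these fit into $[0,t_{j+1}]$ because $K\ge8$. Each period has a goal, and we estimate the probability of missing it given that the earlier goals were met. We stop, successfully, if $J$ becomes screened along the way. We choose $B$ so large that any waiting time with mean at most $CL^2r^{\alpha-1/2}/\theta_{j+1}$, for the constants $C$ below, exceeds $2t_j$ with probability at most $\delta^2$. By Markov's inequality this can be done uniformly in $j$, since
\[
r^{\alpha-1/2}/\theta_{j+1}\le LKt_j/B .
\]

\emph{Period 1: some block becomes screened.} The starting set meets some block, so this fails with probability at most $\delta^2$.

\emph{Period 2: the number of particles in $5J$ reaches $M:=\theta_{j+1}\sqrt r$.} While a block is screened and $J$ is not, \eqref{eq:local} and $\theta_j=K\theta_{j+1}$ give
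\[
\sum_{a\in A\cap3J}E_A(a)\ge\theta_{j+1}r^{1-\alpha}.
\]
The left side is the rate at which particles are glued at points of $3J$. To land outside $5J$, such a particle must be more than $Lr$ away from the point at which it is glued. As long as $|A\cap5J|<M$, this happens at rate at most
\[
M\,\P(|\xi|>Lr)\le CL^{-\alpha}\theta_{j+1}r^{1/2-\alpha}\le\tfrac12\theta_{j+1}r^{1-\alpha},
\]
provided $L$ is large. So $|A\cap5J|$ grows at rate at least $\frac12\theta_{j+1}r^{1-\alpha}$. It starts from at least $1$, so fewer than $M$ arrivals are needed. The mean waiting time is therefore at most $2r^{\alpha-1/2}$, and the period fails with probability at most $\delta^2$.

\emph{Period 3: every block becomes screened or meets the aggregate.} While a block $I$ is not screened, $\sum_{x\in I}(1-u_A(x))\ge r/2$. The function $p$ has finitely many zeros, and we take $L$ to be at least four times their number. Then for each $a\in5J$ we have $p(x-a)\gtrsim(Lr)^{-1-\alpha}$ for all but at most $r/4$ sites $x\in I$. Since $|A\cap5J|\ge M$, particles land in $I$ at rate at least
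\[
cM\cdot\frac r4\cdot(Lr)^{-1-\alpha}\gtrsim L^{-2}\theta_{j+1}r^{1/2-\alpha}.
\]
The time until $I$ is screened or meets the aggregate thus has mean at most $CL^2r^{\alpha-1/2}/\theta_{j+1}$. Summing over the blocks, the period fails with probability at most $L\delta^2$.

\emph{Period 4: every block becomes screened.} Each block that is not yet screened now meets the aggregate. By the induction hypothesis, the period fails with probability at most $L\delta^2$.

If all blocks are screened, then $\bar u_A(J)\ge\theta_j\ge\theta_{j+1}$, so $J$ is screened. The total failure probability is at most $(2L+2)\delta^2=\delta$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{T:trans}]
Start from $\{0\}$ and let $\tau_N$ be the time at which there are first $N$ particles. Choose $j$ with $L^{j-1}\le N^2<L^j$, and an interval with $L^j$ sites containing $0$. By Lemma~\ref{L:screen} and the Markov property, the time needed to screen this interval has mean at most $2t_j$. From then on \eqref{eq:cap} shows that particles arrive at rate $\capa(A)\ge\theta_{j+1}N^{2-2\alpha}$. Hence
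\[
\E\tau_N\le2t_j+\frac{N^{2\alpha-1}}{\theta_{j+1}}\le C(L)\,K^jN^{2\sigma}\le C'(L)\,N^{2\sigma+2\log K/\log L}.
\]
Here $L$ is arbitrarily large and $K$ is fixed. The mean holding time at $A_n$ is $1/\capa(A_n)$, so we have proved that
\[
\sum_{n<N}\E\frac1{\capa(A_n)}=\E\tau_N\le N^{2\sigma+o(1)}.
\]
Let $0<s<\alpha$. By \eqref{eq:mutrans} and $E_A\le1$, we have $\E\big((\Delta D_n)^s\mid\F_n\big)\le n\,\E|\xi|^s/\capa(A_n)$. Therefore
\[
\sum_{n<N}\E(\Delta D_n)^s\le N^{1+2\sigma+o(1)}=N^{\max(2\alpha,1)+o(1)}.
\]
Apply Lemma~\ref{L:moment} and let $s\uparrow\alpha$.
\end{proof}

Theorems~\ref{T:lower}, \ref{T:finite}, \ref{T:infinite} and \ref{T:trans} together prove Theorem~\ref{T:all}.

\end{document}
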